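\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}

\title[Isotrivially fibred varieties with $\chi=1$]{The classification of isotrivially fibred varieties with $\chi=1$: higher dimension and arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
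Penegini classified the isotrivially fibred complex surfaces of general type with $p_g=q=2$. We extend his theorem in two directions. First we classify, in every dimension, the primitive complex varieties with $\chi(\omega)=1$ which have an isotrivial fibration or, more generally, are birational to a finite quotient of a product. The isotrivially fibred ones form three series, of Albanese degree $2$, $3$ and $4$. Then we classify, in every characteristic, the surfaces of general type with $\chi=1$ and $b_1=4$ which are birational to a quotient of a product of curves by an arbitrary finite group.
\end{abstract}
\maketitle

\section{Introduction}

The smallest holomorphic Euler characteristic of a complex surface of general type is $\chi=1$, that is $p_g=q$. These surfaces are known when $q\geq 3$. For $p_g=q=2$ the classification has reached $K^2\leq 6$, by work of Du, Jiang and Zhang \cite{DJZ}. Less is known in dimension $n\ge 3$. A variety of maximal Albanese dimension with $\chi(\omega)=1$ has $q\leq 2n$, and the cases $q=2n$ and $q=2n-1$ are described in \cite{HP} and \cite{JLT}. The analogue of $p_g=q=2$ is the opposite extreme $q=n$.

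Many examples are quotients of products, a construction studied systematically since Catanese's paper \cite{Ca}. Completing work of Zucconi \cite{Zu}, Penegini \cite[Theorem 1.1]{Pe} listed the complex surfaces of general type with $p_g=q=2$ which are isotrivially fibred, or are quotients of $C\times C$ by a free action exchanging the factors. Cancian and Frapporti \cite{CF} found the quotients with $K^2>0$ for which only the subgroup preserving the factors is assumed to act freely, and Pignatelli \cite{Pi} described their Albanese maps. Free quotients of products of three curves, with $\chi(\omega)=1$ and a faithful action on each factor, were classified by computer in \cite{FG}. Here we remove from Penegini's theorem first the restriction on the dimension, and then the one on the characteristic. In both cases the action need not be free.

An \emph{isotrivial fibration} on a complex variety $X$ of general type is a dominant rational map $X\dashrightarrow B$, with $0<\dim B<\dim X$, whose general fibres are irreducible and birational to each other. It becomes birationally trivial after a finite base change \cite{BBB}, and the fibre has finitely many birational automorphisms. Hence $X$ is birational to $(F_1\times F_2)/G$, with $G$ finite, acting faithfully on each $F_i$ and diagonally on the product. We say that $X$ is \emph{of mixed type} if it is birational to $F^r/G$, where $r\geq2$ and $G\subset\Aut(F)^r\rtimes S_r$ is finite and transitive on the factors. Every quotient of a nontrivial product by a finite group respecting the product structure falls under one of these two cases.

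Following \cite{BLNP}, a variety of maximal Albanese dimension is \emph{primitive} if the sets
\[
V^i(X):=\{\eta\in\Pic^0(X)\mid H^i(X,\omega_X\otimes\eta)\neq0\},\qquad i>0,
\]
are finite. Some such hypothesis is needed in higher dimension. Indeed, the product of a curve of genus $2$ with any variety with $\chi(\omega)=1$ is isotrivially fibred and has $\chi(\omega)=1$. For surfaces of maximal Albanese dimension with $p_g=q=2$, primitivity excludes only three families isogenous to a product \cite[Theorem 3.1]{DJZ}.

The classification involves the following constructions.

\smallskip
\textbf{Degree $2$.} For $i=1,2$ let $(P_i,L_i)$ be a polarized abelian variety of positive dimension, with kernel $K(L_i)\cong\ZZ_2^{2s}$, $s\ge 0$. Let $D_i\in|2L_i|$ be reduced and invariant under $K(L_i)$. The quotient of $P_1\times P_2$ by the graph of a symplectic isomorphism $K(L_1)\to K(L_2)$ is a principally polarized abelian variety $(A,\Theta)$. The divisor $D_1\times P_2+P_1\times D_2$ descends to a divisor $D\equiv2\Theta$. We denote by $X_2$ any double cover of $A$ branched along $D$.

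\smallskip
\textbf{Degree $d=3,4$.} Let $\zeta$ generate $\FF_d^*$. Let $\Theta$ be a theta divisor of a principally polarized abelian variety $P$, and let $\epsilon\in P$ be a point of order $d-1$ such that $\Theta$ and $\Theta+\epsilon$ have no common component. There is a unique $\FF_d$-cover $Z\to P$, branched along the divisors $\Theta+j\epsilon$ with local monodromy $\zeta^j$, which is Galois over $P/\langle\epsilon\rangle$ (Proposition \ref{construction}). The Galois group is $\FF_d\rtimes\FF_d^*$. We set $X_d(P,\Theta,\epsilon):=Z/\FF_d^*$.

\begin{theo}\label{main1}
Let $X$ be a primitive complex variety of dimension $n\geq2$ with $\chi(\omega_X)=1$.
\begin{enumerate}
\item If $X$ has an isotrivial fibration, then $p_g(X)=2$, $q(X)=n$, and $X$ is birational to one of the following:
\begin{itemize}
\item a variety $X_2$; here $G$ is $\ZZ_2$ or an extraspecial group of order $2^{2s+1}$;
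\item a variety $X_3(P,\Theta,\epsilon)$ with $(P,\Theta)$ decomposable; here $G=S_3$;
\item a variety $X_4(P,\Theta,\epsilon)$ with $(P,\Theta)$ decomposable; here $G=A_4$.
\end{itemize}
The Albanese map has degree $2$, $3$, $4$ respectively.
\item If $X$ is of mixed type, then it is birational to one of the following:
\begin{itemize}
\item $\Sym^nB$, with $B$ a curve of genus $n+1$;
\item a double cover of $\Pic^n(B)$ branched along $W_{n-1}+x$ and $W_{n-1}+y$, where $B$ has genus $n$, $W_{n-1}$ is its theta divisor and $x\neq y$ are points of $B$;
\item for $n=2$ only, a surface in the first seven rows of Table 2.
\end{itemize}
\end{enumerate}
Conversely, all these varieties satisfy the respective hypotheses.
\end{theo}

For $n=2$, part (1) gives the five families of \cite[Table 2]{Pe}.

Over a field of positive characteristic we read $p_g=q=2$ as $\chi(\cO_S)=1$ and $\dim\Alb(S)=2$. A surface of general type with a fibration whose general fibres are smooth and isomorphic is again birational to a diagonal quotient of a product of curves.

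\begin{theo}\label{main2}
Let $S$ be a minimal surface of general type over an algebraically closed field of characteristic $p\geq0$, with $\chi(\cO_S)=1$ and $\dim\Alb(S)=2$. Suppose that $S$ is birational to a quotient $T=(C\times F)/G$ of a product of curves by a finite group. Without loss of generality, the subgroup $G^\circ$ preserving the factors acts faithfully on each of them. Up to exchanging $C$ and $F$, we are in one of the following cases.
\begin{enumerate}
\item $G=G^\circ$, $g(F)=2$, $F/G\cong\mathbb P^1$, and $C\to C/G$ is an \'etale cover of a curve of genus $2$. A pair $(F,G)$ with $g(F)=2$ and $F/G\cong\mathbb P^1$ occurs if and only if $G$ is generated by two elements. This always holds for $p\neq2$.
\item $G=G^\circ$, both $C/G$ and $F/G$ are elliptic, and the data are in Table 1. Each row occurs exactly in the characteristics indicated.
\item $G\neq G^\circ$, $F=C$, the curve $C/G^\circ$ has genus $2$, and the data are in Table 2. Each row occurs in every characteristic.
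\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$K_S^2$&$g(C)$&$g(F)$&$G$&$\mathbf m$&$p$\\ \hline
$8$&$3$&$3$&$\ZZ_2\times\ZZ_2$&$(2^2),\ (2^2)$&any\\ \hline
$8$&$3$&$4$&$S_3$&$(3),\ (2^2)$&$\neq3$\\ \hline
$8$&$3$&$5$&$D_4$&$(2),\ (2^2)$&$\neq2$\\ \hline
$6$&$4$&$4$&$A_4$&$(2),\ (2)$&$\neq2$\\ \hline
$5$&$3$&$3$&$S_3$&$(3),\ (3)$&$\neq3$\\ \hline
$4$&$3$&$3$&$D_4$&$(2),\ (2)$&$\neq2$\\ \hline
$4$&$3$&$3$&$Q_8$&$(2),\ (2)$&$\neq2$\\ \hline
$4$&$2$&$2$&$\ZZ_2$&$(2^2),\ (2^2)$&any\\ \hline
\end{tabular}

\smallskip Table 1.\medskip

\begin{tabular}{|c|c|c|c|c|}\hline
$K^2$&$g(C)$&$G^\circ$&$G$&$\mathbf m$\\ \hline
$K_T^2=8$&$3$&$\ZZ_2$&$\ZZ_4$&--\\ \hline
$K_T^2=7$&$4$&$\ZZ_3$&$\ZZ_6$&--\\ \hline
$K_T^2=6$&$5$&$\ZZ_4$&$\ZZ_2\times\ZZ_4$&--\\ \hline
$K_T^2=6$&$5$&$\ZZ_2\times\ZZ_2$&$D_4$&--\\ \hline
$K_T^2=4$&$7$&$S_3$&$\ZZ_2\times S_3$&--\\ \hline
$K_T^2=2$&$9$&$D_4$&$\ZZ_2\times D_4$&--\\ \hline
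$K_T^2=2$&$9$&$Q_8$&$\ZZ_4\circ Q_8$&--\\ \hline
$K_S^2=4$&$4$&$\ZZ_2$&$\ZZ_2\times\ZZ_2$&$(2^2)$\\ \hline
\end{tabular}

\smallskip Table 2.
\end{center}
Here $\mathbf m$ gives the branching data for the action of $G^\circ$ on the curves. For $p=2$, the symbol $(2^2)$ means a single branch point, with inertia group $\ZZ_2$ and conductor $2$. The action on $C\times F$ is free in the rows with $K^2=8$.
\end{theo}

Over $\CC$, case (1), Table 1 and the first row of Table 2 make up Penegini's list, and the next six rows are in \cite{CF}. In that setting the new information is that the last row is the only other mixed quotient. In characteristic $2$ and $5$, case (1) contains groups of order $160$ and $240$, while over $\CC$ the largest order is $48$. We do not treat quotients by non-reduced group schemes, nor do we count components of the moduli space in positive characteristic.

The proofs use no computer. In both theorems, the numerical hypothesis leaves room for only one irreducible representation ramified on both factors, and a theorem of Seitz \cite{Se} then determines the group. For abelian groups acting on complex curves this count of characters is in \cite{Zu}. The use of the Fourier--Mukai transform for sheaves with $\chi=1$ comes from Hacon \cite{Ha2} and Chen and Hacon \cite{CH}.

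The second section contains the group theory. In the third and fourth sections we prove the two parts of Theorem \ref{main1}. In the fifth section we prove Theorem \ref{main2}, with Artin conductors in place of holomorphic forms. In the sixth section we count the families of Albanese degree $3$ and $4$.

\bigskip
\textbf{Notation and conventions.} Varieties are projective. Birational invariants are computed on a smooth model, and $\equiv$ is numerical equivalence. We write $\alpha$ for the Albanese map and $e$ for the Euler number. The group $\ZZ_m$ is cyclic of order $m$, $D_4$ is dihedral of order $8$, $Q_8$ is the quaternion group, and $\circ$ is the central product. We set $\Aff(\FF_d):=\FF_d\rtimes\FF_d^*$, so that $\Aff(\FF_3)=S_3$ and $\Aff(\FF_4)=A_4$. Representations are in characteristic zero.

\section{Group theoretical preliminaries}

\begin{lem}\label{seitz}
Let $N$ be a normal subgroup of a finite group $G$, with $G/N$ abelian. Suppose that exactly one irreducible representation $\rho$ of $G$ is nontrivial on $N$. Then one of the following holds:
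\begin{enumerate}
\item[(a)] $|N|=2$, $G/N\cong\ZZ_2^{2s}$, $\dim\rho=2^s$, and $G$ is $\ZZ_2$ or extraspecial;
\item[(b)] $G=\Aff(\FF_d)$ with $d\geq3$, $N=\FF_d$, and $\rho$ is induced by any nontrivial character of $N$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(\dim\rho)^2=|G|-|G/N|$. If $\dim\rho=1$ this gives $G=\ZZ_2$. Otherwise $N=[G,G]$ and $\rho$ is the only irreducible representation of degree greater than one. By \cite{Se}, a group with exactly one such representation is an extraspecial $2$-group or $\Aff(\FF_d)$.
\end{proof}

\begin{lem}\label{two}
Let $N_1,N_2$ be nontrivial normal subgroups of $G$ with abelian quotients. Some irreducible representation is nontrivial on both. If there is only one, then either $G=N_1\times N_2\cong\ZZ_2\times\ZZ_2$, or, up to exchanging the indices, $N_1\subset N_2$ and $(G,N_1)$ is as in Lemma \ref{seitz}.
\end{lem}
\begin{proof}
The sum of the squared dimensions of these representations is
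\[
|G|\Big(1-\frac1{|N_1|}-\frac1{|N_2|}+\frac1{|N_1N_2|}\Big)>0.
\]
Suppose there is only one, and put $N=N_1\cap N_2$. If $N$ is trivial, then $G$ is abelian and $[G:N_1N_2](|N_1|-1)(|N_2|-1)=1$. Otherwise our representation is the only one which is nontrivial on $N$. By the first assertion applied to $G/N$, one of the groups $N_i/N$ is trivial.
\end{proof}

\begin{lem}\label{involutions}
Let $H\subset G$ have index $2$. Exactly two elements of $G\setminus H$ fail to be involutions if and only if $(H,G)$ is one of the first seven pairs $(G^\circ,G)$ of Table 2.
\end{lem}
\begin{proof}
Put $h=|H|$. If $h=2$ then $G=\ZZ_4$. Otherwise choose an involution $\tau\notin H$. The condition says that $\Sigma=\{x\in H\mid\tau x\tau=x^{-1}\}$ has $h-2$ elements.

If $H$ is abelian, $\Sigma$ is a subgroup, so $h=3$ or $4$. Then $\tau$ centralizes $H=\ZZ_3$ or $\ZZ_4$, or acts nontrivially on $H=\ZZ_2\times\ZZ_2$.

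In general, each $x\in\Sigma$ commutes with the elements of $\Sigma\cap x^{-1}\Sigma$, and there are at least $h-4$ of them. If $h>8$, it follows that $\Sigma$ is central and $H$ is abelian. So the remaining cases are $H=S_3,D_4,Q_8$. In the first, $G=\ZZ_2\times S_3$. In the other two, $G$ has order $16$ and has $11$, respectively $7$, involutions. The only such groups containing $H$ are $\ZZ_2\times D_4$ and $\ZZ_4\circ Q_8$. The converse is a direct count.
\end{proof}

\begin{lem}\label{generators}
Let $F$ be a curve of genus $2$ in characteristic $p\ge0$ and let $G\subset\Aut(F)$. Unless $p=2$ and $G$ is a $2$-group, $G$ is generated by two elements.
\end{lem}
\begin{proof}
Let $\bar G$ be the image of $G$ modulo the hyperelliptic involution. By Igusa's list \cite[\S8]{Ig}, $\bar G$ is isomorphic to a subgroup of $S_5$ if $p\neq2$. If $p=2$ and $G$ is not a $2$-group, it is $\ZZ_3$, $S_3$, $\ZZ_5$ or $\ZZ_2^4\rtimes\ZZ_5$. Thus $\bar G$ has two generators. If no lifts of them generate $G$, each of the four pairs of lifts splits $G\to\bar G$. Then $G=\ZZ_2\times\bar G$ and $\bar G$ has a quotient $\ZZ_2^2$. This is not the case for $p=2$. For $p\neq2$ it gives $\ZZ_2^3\subset G$. But an involution acts nontrivially on the plane $H^0(F,\omega_F)$, and $\ZZ_2^3$ does not embed in $\mathrm{GL}_2$.
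\end{proof}

\section{Isotrivial fibrations}

In this section and the next we work over $\CC$. For a sheaf $\cF$ on an abelian variety, let $V^i(\cF)$ be the set of $\eta\in\Pic^0$ with $H^i(\cF\otimes\eta)\neq0$. We say that $\cF$ is $IT_0$ if these sets are empty for $i>0$.

\begin{lem}\label{gv}
Let $f\colon Y\to A$ be a morphism from a smooth variety to an abelian variety, generically finite onto its image. Let $\cF\neq0$ be a direct summand of $f_*\omega_Y$.
\begin{enumerate}
\item[(a)] $V^0(\cF)$ is not empty, and $\chi(\cF)=h^0(\cF\otimes\eta)$ for general $\eta$.
\item[(b)] If $V^0(\cF)$ is finite, $\cF$ is a homogeneous vector bundle. In particular its support is $A$, $c_1(\cF)\equiv0$ and $\chi(\cF)=0$.
\item[(c)] If $\cF$ is $IT_0$ of rank one on $A$ and $\chi(\cF)=1$, it is a line bundle defining a principal polarization.
\end{enumerate}
\end{lem}
\begin{proof}
These facts are standard. By generic vanishing \cite{Ha3}, the loci $V^i(\cF)$ are proper for $i>0$ and are contained in $V^0(\cF)$. So the Fourier--Mukai transform of $\cF$ is a nonzero object supported on $V^0(\cF)$, and (a) and (b) follow from \cite{Mu}. In (c), which goes back to \cite{Ha2}, the transform is a line bundle with Euler characteristic $\pm1$. It is nondegenerate, so its inverse transform is a line bundle. Finally $h^0(\cF)=\chi(\cF)=1$.
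\end{proof}

Recall that $R^if_*\omega_Y=0$ for $i>0$. If a finite group $G$ acts faithfully on $Y$ over $A$, we write
\[
f_*\omega_Y=\bigoplus_\rho\cF_\rho\otimes\rho ,
\]
with $\rho$ running over the irreducible representations. Every $\cF_\rho$ is nonzero.

Suppose moreover that $Y/G\to A$ is birational, and let $g_D$ be the local monodromy along a prime divisor $D\subset A$. The Chevalley--Weil formula, applied over general curves in $A$, gives
\begin{equation}\label{cw}
c_1(\cF_\rho)\equiv\sum_D\age(\rho(g_D))\,D .
\end{equation}
Here the age of a matrix with eigenvalues $e^{2\pi i a_j}$, $0\le a_j<1$, is $\sum a_j$. Let $N$ be the normal subgroup generated by the $g_D$. By purity, $Y/N\to A$ is birationally an isogeny, so $G/N$ is abelian. We call $\rho$ \emph{ramified} if it is nontrivial on $N$. In this case $c_1(\cF_\rho)\not\equiv0$. Otherwise $\cF_\rho$ is a torsion line bundle.

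For the converse statements we need a theorem of Hacon \cite{Ha1}: \emph{if $(P,\Theta)$ is principally polarized, $D\in|m\Theta|$ and $\lfloor D/m\rfloor=0$, then $(P,D/m)$ is log terminal.} For a character $\psi$ of an abelian cover of $P$, the sheaf $\cF_\psi$ is a line bundle tensored with the multiplier ideal of the $\mathbb Q$-divisor in \eqref{cw}. Consequently,
\begin{equation}\label{hacon}
c_1(\cF_\psi)\equiv\Theta\quad\Longrightarrow\quad\cF_\psi\text{ is a line bundle.}
\end{equation}

\begin{prop}\label{construction}
The cover $Z\to P$ described in the introduction exists and is unique. For $d=2,3,4$ the varieties $X_d$ are primitive, with $\chi(\omega)=1$, $p_g=2$, $q=\dim X_d$ and Albanese map of degree $d$.
\end{prop}
\begin{proof}
Let $d=3$ or $4$, and let $U$ be the complement of the divisors $\Theta+j\epsilon$. There is an exact sequence
\[
0\to H^1(P,\FF_d)\to H^1(U,\FF_d)\to\bigoplus_{D\subset P\setminus U}\FF_d\to H^2(P,\FF_d).
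\]
Let $\zeta$ act on it by translation by $\epsilon$ composed with multiplication by $\zeta$. A cover with the prescribed local monodromies is Galois over $P/\langle\epsilon\rangle$ exactly when its class is invariant. The vector of prescribed monodromies is invariant, and it maps to $\big(\sum_j\zeta^j\big)[\Theta]=0$. Taking invariants is exact, since $d-1$ is prime to $d$, and $H^1(P,\FF_d)$ has no nonzero invariants. So there is exactly one invariant class. The Galois group over $P/\langle\epsilon\rangle$ is $\Aff(\FF_d)$, again by coprimality.

For a nontrivial character $\psi$ of $\FF_d$, formula \eqref{cw} gives $c_1(\cF_\psi)\equiv(\frac13+\frac23)\Theta$ or $(\frac12+\frac12)\Theta$. By \eqref{hacon}, $\cF_\psi$ defines a principal polarization. The direct image of the canonical sheaf of $X_d$ on $P/\langle\epsilon\rangle$ is the sum of $\cO$ and the direct image of $\cF_\psi$. In the same way, for $d=2$ the direct image on $A$ is $\cO\oplus\cL$, where $\cL\equiv\Theta$ is a line bundle. In all cases the second summand is $IT_0$ with $\chi=1$, which gives primitivity and the invariants. The cover of degree $d$ is ramified and has no intermediate cover, so it is the Albanese map.
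\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
Let $X$ be birational to $(F_1\times F_2)/G$, with $F_i$ smooth and $G$ faithful on each factor. Put $A_i=\Alb(F_i/G)$. Comparing invariant $1$-forms, we see that $\lambda\colon\Alb(X)\to A_1\times A_2$ is an isogeny. Hence $F_i\to A_i$ is generically finite onto its image. Let $\cF_{i,\rho}$ be the corresponding sheaves on $A_i$. Quotient singularities are rational, so
\begin{equation}\label{kunneth}
(\lambda\alpha)_*\omega_X=\bigoplus_\rho\cF_{1,\rho}\boxtimes\cF_{2,\bar\rho}.
\end{equation}

\textbf{Step 1.} \emph{The group $G$ is as in Lemma \ref{seitz}.}

By primitivity and the K\"unneth formula, for $j>0$ the sets
\[
V^j(\cF_{1,\rho})\times V^0(\cF_{2,\bar\rho})\quad\text{and}\quad V^0(\cF_{1,\rho})\times V^j(\cF_{2,\bar\rho})
\]
are finite. If one of the two sheaves is $IT_0$, its locus $V^0$ is infinite, so the other is $IT_0$ too. If neither is $IT_0$, both loci $V^0$ are finite and both sheaves are homogeneous. Since $\chi(\omega_X)=1$, the first alternative holds for exactly one representation $\rho_0$, and
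\[
\chi(\cF_{1,\rho_0})=\chi(\cF_{2,\bar\rho_0})=1.
\]

The canonical sheaf of $F_i/G$ has nonzero top cohomology. So $\rho_0$ is nontrivial, and $\cF_{i,1}$ is homogeneous. Then $F_i/G\to A_i$ is surjective, and its branch divisor, of class $2c_1(\cF_{i,1})$, vanishes. By purity and the universal property of $A_i$, this map is birational. Now \eqref{cw} shows that $\rho_0$ is the only representation ramified on $F_1$. In particular $\rho_0=\bar\rho_0$, and it is also the only one ramified on $F_2$. So the local monodromies of the two covers generate the same normal subgroup $N$, and Lemma \ref{seitz} applies.

Let $\pi_i\colon P_i\to A_i$ be the isogeny birational to $F_i/N\to A_i$. The group $G/N$ acts faithfully on $P_i$ by translations.

\textbf{Step 2.} \emph{The case $|N|=2$.}

Let $\cL_i$ be the anti-invariant summand for the double cover $F_i\to P_i$. We have $\pi_{i*}\cL_i=\cF_{i,\rho_0}\otimes\rho_0$, so $\cL_i$ is $IT_0$ with $\chi(\cL_i)=2^s$. The variety $X$ is birationally a double cover of $A=(P_1\times P_2)/(G/N)$. Its anti-invariant summand $\cL$ pulls back to $\cL_1\boxtimes\cL_2$ under an isogeny of degree $4^s$. Thus $\cL$ is $IT_0$ with $\chi(\cL)=1$, and it defines a principal polarization by Lemma \ref{gv}(c).

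It follows that $\cL_i$ is an ample line bundle. Its kernel $K(\cL_i)$ has order $4^s$ and contains $G/N$, so it equals $G/N$. The resulting isomorphism $K(\cL_1)\to K(\cL_2)$ is symplectic, because $\cL_1\boxtimes\cL_2$ descends to $A$. The branch divisor $D_i\in|2\cL_i|$ of $F_i\to P_i$ is reduced and invariant. Hence $X$ is birational to a variety $X_2$.

\textbf{Step 3.} \emph{The case $G=\Aff(\FF_d)$, $d\geq3$.}

Let a generator $\zeta$ of $\FF_d^*$ act on $P_i$ as translation by $\epsilon_i$. Choose a nontrivial character $\psi$ of $N$, and let $\cL_i$ be the corresponding summand for $F_i\to P_i$. By Frobenius reciprocity $\pi_{i*}\cL_i=\cF_{i,\rho_0}$. By Lemma \ref{gv}(c), $\cL_i$ defines a principal polarization.

Let $\Theta_i\subset P_i$ be the sum of the prime divisors with local monodromy $1\in\FF_d$. The sum of those with local monodromy $\zeta^j$ is then $\Theta_i+j\epsilon_i$. If $d$ is a power of the prime $\ell$, the character $\psi$ takes each $\ell$-th root of unity $d/\ell$ times. Therefore \eqref{cw} gives
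\[
\cL_i\equiv\kappa\,\Theta_i,\qquad \kappa=\frac{d(\ell-1)}{2\ell}.
\]
The number $\kappa$ is an integer, and $1=\chi(\cL_i)=\kappa^{\dim P_i}\chi(\cO(\Theta_i))$. So $\kappa=1$, that is $d=3$ or $4$, and $\Theta_i$ is a principal polarization. Thus $F_i$ is birational to the cover $Z_i$ attached to $(P_i,\Theta_i,\epsilon_i)$.

Put $P=P_1\times P_2$ and $\epsilon=(\epsilon_1,\epsilon_2)$. The quotient $(Z_1\times Z_2)/N$ is a cover of $P$ with group $(N\times N)/N$, which we identify with $\FF_d$ by $(u,v)\mapsto u-v$. It is Galois over $P/\langle\epsilon\rangle$. Its local monodromy is $1$ exactly along $\Theta=\Theta_1\times P_2+P_1\times\Theta_2'$, where $\Theta_2'=\Theta_2+\epsilon_2$ for $d=3$ and $\Theta_2'=\Theta_2$ for $d=4$. The uniqueness in Proposition \ref{construction} gives
\begin{equation}\label{product}
(Z_1\times Z_2)/G\cong X_d(P,\Theta,\epsilon).
\end{equation}

\textbf{Step 4.} \emph{The converse.}

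By Proposition \ref{construction} we only have to find the fibrations. If $(P,\Theta)$ is decomposable, the condition on $\epsilon$ holds on each factor, and \eqref{product} applies. For $X_2$, take the map to $P_1/K(L_1)$. Its general fibres are double covers of $P_2$ branched along $D_2$. There are finitely many such covers, so the fibration is isotrivial.
\end{proof}

\section{Varieties of mixed type}

Let $X$ be primitive with $\chi(\omega_X)=1$, and birational to $F^r/G$ with $G$ transitive on the factors. Let $H\subset\Aut(F)$ be the image of the stabilizer of the first factor. Identifying the factors by means of elements of $G$, we may assume $G\subset W:=H^r\rtimes S_r$. Let $B$ be a smooth model of $F/H$. Then $X$ dominates $\Sym^rB$. Moreover $H^0(\Omega^1_X)=H^0(\Omega^1_B)$ by Frobenius reciprocity, so $\Alb(X)\to\Alb(B)$ is an isogeny.

\begin{prop}\label{curve}
The variety $B$ is a curve of genus $n$ or $n+1$.
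\end{prop}
\begin{proof}
Put $m=\dim B$, so that $n=rm$. As $X$ has maximal Albanese dimension, for general $b_1,\dots,b_r\in B$ the evaluation map
\begin{equation}\label{eval}
H^0(\Omega^1_B)\longrightarrow\bigoplus_{j=1}^rT^*_{b_j}B
\end{equation}
is surjective. In particular $q(B)\geq rm$.

By Serre duality and Hodge symmetry, $\eta\in V^i(B)$ if and only if $H^0(\Omega_B^{m-i}\otimes\eta)\neq0$, and likewise on $X$. The $S_r$-invariant twisted forms on $B^r$ make up the $r$-th graded symmetric power of $\bigoplus_jH^0(\Omega^j_B\otimes\eta)$. They inject into the twisted holomorphic forms on $X$.

Let $\eta\in V^i(B)$ with $i>0$. Multiplying by $1$-forms, we obtain a nonzero $\beta\in H^0(\Omega_B^{m-1}\otimes\eta)$. By \eqref{eval}, the space $\beta\wedge H^0(\Omega_B^1)$ has dimension at least $r$. The graded symmetric product of $\beta$ with $r-1$ independent elements of this space is a nonzero twisted $(n-1)$-form. So the pull-back of $\eta$ lies in $V^1(X)$. Therefore $B$ is primitive.

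Pareschi and Popa \cite{PP} proved that a variety $B$ of maximal Albanese dimension satisfies $\chi(\omega_B)\geq\min_{i>0}(\codim V^i(B)-i)$. Here this gives
\[
c:=\chi(\omega_B)\geq q(B)-m\geq(r-1)m.
\]
For general $\eta$, the line $H^0(\omega_X\otimes\eta)$ contains $\Sym^r\CC^c$ if $m$ is even, and $\bigwedge^r\CC^c$ if $m$ is odd. If $m$ is even then $c\geq2$, and if $m\geq3$ then $c>r$. Both are impossible. So $m=1$, $r=n$, $g(B)\geq n$ and $\binom{g(B)-1}{n}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Let $J=\Pic^n(B)$. For each irreducible representation $\tau$ of $W$, let $\cF_\tau$ be the sheaf associated with $F^n\to J$. The direct image of $\omega_X$ on $J$ is $\bigoplus_\tau\cF_\tau\otimes\tau^G$. Exactly one summand $\cF_{\tau_0}$ has nonzero Euler characteristic. It occurs once, and $\chi(\cF_{\tau_0})=1$. Each of the others has $\chi=0$ and finite loci $V^i$ for $i>0$. So its locus $V^0$ is finite as well, and it is homogeneous.

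If $g(B)=n+1$, every summand is supported on a divisor, and none is homogeneous. The trivial representation occurs, so it is the only one. Hence $X\dashrightarrow\Sym^nB$ is birational.

Let $g(B)=n$. For $n=2$ we apply Theorem \ref{main2}(3), proved in the next section; the last row of Table 2 is the double cover in the statement. Assume $n\geq3$. For general $\eta$, an irreducible representation $\rho$ of $H$ occurs in $U=H^0(F,\omega_F\otimes\eta)$ with multiplicity
\[
\mu(\rho)=(n-1)\dim\rho+\sum_{x\in B}\age(\rho(g_x)).
\]
The number $\chi(\cF_\tau)$ is the multiplicity of $\tau$ in $U^{\otimes n}\otimes\mathrm{sgn}$. Irreducible representations of $W$ are indexed by families of partitions $(\lambda_\rho)$ with $\sum|\lambda_\rho|=n$. If $\tau_0\otimes\mathrm{sgn}$ has index $(\lambda_\rho)$, then Schur--Weyl duality gives
\[
1=\chi(\cF_{\tau_0})=\prod_\rho\dim\mathbb S_{\lambda_\rho}\big(\CC^{\mu(\rho)}\big).
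\]
Thus each nonempty $\lambda_\rho$ is a rectangle with $\mu(\rho)$ rows. Since $2(n-1)>n$, there is only one such rectangle, it is a column, and the corresponding $\rho$ has $\dim\rho=1$ and $\mu(\rho)=n$. In other words $\tau_0$ is the character $\rho^{\boxtimes n}$, trivial on $S_n$.

Let $\delta$ be the degree of $X\to J$ and $\delta_0$ the degree of its maximal \'etale subcover. The unramified representations contribute $\delta_0$ to $\delta$, so $\delta=\delta_0+1$. As $\delta_0$ divides $\delta$, we get $\delta=2$. Hence $\rho$ is quadratic. From $\mu(\rho)=n$ we see that it has exactly two branch points $x,y$. So $X$ is the stated double cover.

Conversely, every double cover of $J$ with this branch divisor comes in this way from a double cover of $B$ branched at $x$ and $y$. It is primitive with $\chi(\omega)=1$ by \eqref{hacon}. If $g(B)=n+1$ then $\chi(\omega_{\Sym^nB})=\binom nn=1$. Finally, for any mixed quotient of $F^n$ with $F$ a curve, the K\"unneth formula shows that an element of $V^i$, $i>0$, becomes trivial on $F$. This leaves finitely many possibilities, so the remaining varieties are primitive too.
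\end{proof}

\section{Surfaces in arbitrary characteristic}

We keep the notation of Theorem \ref{main2} and use cohomology with coefficients in $\overline{\mathbb Q}_\ell$, $\ell\neq p$. The curves $C$ and $F$ have genus at least $2$, and $H^1(C\times F)^G$ has dimension $4$. So either $G=G^\circ$ and $g(C/G)+g(F/G)=2$, or $G\neq G^\circ$ and $g(C/G^\circ)=2$. By Noether's formula,
\begin{equation}\label{noether}
e(S)=b_2(S)-6=12-K_S^2.
\end{equation}
The Severi inequality $K^2\geq4\chi$ holds in every characteristic for minimal surfaces of general type and maximal Albanese dimension \cite{YZ}. For such $S$ it gives
\begin{equation}\label{severi}
e(S)\leq8.
\end{equation}
Let $\tilde T$ be the minimal resolution of $T$. The cup product on $H^2(T)=H^2(C\times F)^G$ is nondegenerate. Hence this space injects into $H^2(\tilde T)$, where it is orthogonal to the exceptional curves.

For a group acting faithfully on a curve $C$ with quotient $B$, the \emph{Artin conductor} of a representation $\rho$ is the integer
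\[
f_C(\rho)=\sum_{b\in B}\sum_{i\geq0}\frac{|I_{b,i}|}{|I_{b,0}|}\codim\rho^{I_{b,i}},
\]
where the $I_{b,i}$ are the ramification groups at a point over $b$. By \cite[VI, \S4]{Ser}, a nontrivial irreducible $\rho$ occurs in $H^1(C)$ with multiplicity
\begin{equation}\label{weil}
\nu(\rho)=(2g(B)-2)\dim\rho+f_C(\rho).
\end{equation}
A quadratic character has even conductor, by the Hurwitz formula. Every ramified $\rho$ has $f_C(\rho)\geq2$. Indeed, if $f_C(\rho)=1$, then $\det\rho$ would define a tame cyclic cover with a single branch point.

We also use that \emph{every finite group with two generators is the group of an \'etale cover of some curve of genus $2$}, see \cite{St}. One takes a quotient of the Schottky group of a Mumford curve and specializes.

\begin{prop}\label{gh}
If $G=G^\circ$ and $g(C/G)=2$, then Theorem \ref{main2}(1) holds.
\end{prop}
\begin{proof}
Put $B=C/G$ and $g=g(F)$. We first check that $K_{S/B}$ is nef. It is nonnegative on vertical curves, since $S$ is minimal. Let $S'$ be the minimal resolution of the normalization of $S\times_BC$. By the conductor formula and the negativity lemma, the pull-back of $K_{S/B}$ is $K_{S'/C}$ plus an effective vertical divisor. As $S'$ is a blow-up of $C\times F$, this pull-back is also the pull-back of $K_F$ plus an effective vertical divisor. So it is nonnegative on horizontal curves. It follows that $K_S^2\geq8(g-1)$.

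The classes in $(H^1(C)\otimes H^1(F))^G$ are orthogonal to all vertical curves of $\tilde T$, so they come from $S$. They form a nondegenerate subspace of $H^2(S)$, of dimension $4g+f_C(H^1(F))$ by \eqref{weil}. Its orthogonal complement contains the isotropic class of a fibre, and so has dimension at least $2$. Now \eqref{noether} yields
\[
12\geq12(g-1)+f_C(H^1(F)).
\]
Thus $g=2$ and $H^1(F)$ is unramified. This representation is faithful, so $C\to B$ is \'etale.

Conversely, such data give a free action with $\chi(\cO_T)=1$. If $G$ has two generators, the cover $C\to B$ exists. By Lemma \ref{generators}, the only other groups to consider are $2$-groups in characteristic $2$ which need at least three generators. They are not quotients of $\pi_1(B)$, since the $2$-rank of $B$ is at most $2$.
\end{proof}

\begin{prop}\label{unmixed}
If $G=G^\circ$ and both quotient curves are elliptic, then Theorem \ref{main2}(2) holds.
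\end{prop}
\begin{proof}
The surface $T$ is finite over an abelian surface. So it contains no rational curve, and $S=\tilde T$. Let $u$ be the number of exceptional curves. By \eqref{noether} and \eqref{weil},
\begin{equation}\label{count}
e(S)\geq u+\sum_{\rho\neq1}f_C(\rho)f_F(\rho),
\end{equation}
with equality when the singularities are rational. If the action is free then $e(S)=4$. Otherwise $u\geq1$ by purity. By \eqref{severi} the sum in \eqref{count} is at most $7$ in both cases, while each nonzero term is at least $4$.

Let $N_1,N_2$ be the normal subgroups generated by the inertia groups of $C$ and $F$. They are nontrivial, and $G/N_i$ is the group of an \'etale cover of an elliptic curve. By Lemma \ref{two}, exactly one $\rho$ is ramified on both curves, and
\[
f_C(\rho),\ f_F(\rho)\in\{2,3\}.
\]
We go through the cases of that lemma.

\textbf{Case $G=\ZZ_2$ or $G=N_1\times N_2$.} Here $\rho$ is a quadratic character, so both conductors equal $2$. We get the last and the first row.

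\textbf{Case $G$ extraspecial, $|N_1|=2$.} The group $\ZZ_2^{2s}$, $s\geq1$, acts faithfully by translations on an elliptic curve. So $s=1$ and $p\neq2$. Thus $G$ is $D_4$ or $Q_8$ and the covers are tame. A branch point contributes $1$ to the conductor if its monodromy is a reflection of $D_4$, and $2$ otherwise. The product of the local monodromies lies in $[G,G]$. So each cover has either one branch point with central monodromy, or two branch points whose monodromies are conjugate reflections. For $C$ the first alternative holds. We get the three rows with $|G|=8$.

\textbf{Case $G=\Aff(\FF_d)$, $d\geq3$, $N_1=\FF_d$.} An inertia group $I\subset N_1$ contributes at least $d-d/|I|$ to the conductor, and at least twice as much if $p$ divides $d$. Hence $d=3$ or $4$, $p\nmid d$, and $C$ has a single branch point. If $N_2=N_1$ the same holds for $F$, and we get the rows with $K_S^2=5,6$.

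Otherwise $N_2=G$, and a nontrivial character $\theta$ of $G/N_1$ has $f_F(\theta)\geq2$. For $d=4$, every subgroup $I\not\subset N_1$ has $\codim\rho^I\geq2$. Then $f_F(\rho)\geq2f_F(\theta)\geq4$, a contradiction. For $d=3$, the nontrivial inertia groups have order $2$ or $3$, since $p\neq3$. If there are $v$ branch points of order $3$, then $f_F(\rho)=f_F(\theta)+2v$. So $f_F(\theta)=2$ and $v=0$, which is the second row.

\textbf{Existence.} Every curve $B$ has a double cover of type $(2^2)$. For $p=2$ this is because $z\mapsto z^2+z$ is surjective on $H^1(B,\cO_B)$. Thus some Artin--Schreier cover is unramified outside a given point and has local equation $z^2+z=1/x$ there. Let $D\to E$ be a cover of type $(2^2)$ of an elliptic curve, which we take ordinary if $p>0$. This is the curve needed for $G=\ZZ_2$. Its fibre product with an \'etale double cover of $E$ gives the curves for $\ZZ_2\times\ZZ_2$. For $p\neq3$, the \'etale triple cover of $D$ defined by an anti-invariant $3$-torsion point is an $S_3$-cover of $E$ of type $(2^2)$.

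The covers with group $S_3$ and data $(3)$, or group $A_4$ and data $(2)$, are given by the first paragraph of the proof of Proposition \ref{construction}. That argument works in \'etale cohomology for an elliptic curve with a point of order $d-1$, provided $p\nmid d$. For $|G|=8$ and $p\neq2$, the covers exist as in characteristic zero, by Grothendieck's description of the prime-to-$p$ fundamental group. One uses the generating vectors $(a,b;[a,b]^{-1})$ for generators $a,b$, and $(a,1;b,b)$ for a rotation $a$ of order $4$ and a reflection $b$.

It remains to check that $\chi(\cO_S)=1$. In the first three rows the action is free, and $\chi=(g(C)-1)(g(F)-1)/|G|=1$. In the other rows $e(S)=4+u$, as the singularities are the following rational ones.
\begin{itemize}
\item For $A_4$, each involution fixes two points on each curve. There are two nodes, so $K_S^2=6$ and $e(S)=6$.
\item For $S_3$, the subgroup $\ZZ_3$ fixes two points on each curve, with inverse tangent characters. The singularities are $\frac13(1,1)$ and $\frac13(1,2)$, so $K_S^2=\frac{16}3-\frac13=5$ and $e(S)=7$.
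\item For $D_4$, $Q_8$ and $\ZZ_2$ with $p\neq2$ there are four nodes. For $\ZZ_2$ with $p=2$ there is one singular point, the normalization of $w^2+w=1/x+1/y$. It has equation $z^2+xyz=x^2y+xy^2$ and is a rational double point of type $D_4$, cf.\ \cite{Ar}. In both cases $K_S^2=4$ and $e(S)=8$.
\end{itemize}
Noether's formula completes the proof.
\end{proof}

\begin{prop}\label{mixed}
If $G\neq G^\circ$, then Theorem \ref{main2}(3) holds.
\end{prop}
\begin{proof}
Put $H=G^\circ$, $B=C/H$ and $J=\Pic^2(B)$. The map $T\to\Sym^2B$ is finite, so $S$ has maximal Albanese dimension.

\textbf{Case 1: $H$ acts freely on $C$.} Put $h=|H|=g(C)-1$, and let $t$ be the number of involutions in $G\setminus H$. They are the only nontrivial elements with fixed points. Each of them is conjugate in $\Aut(C\times C)$ to the exchange of the factors, and their fixed curves are disjoint graphs. So $T$ is smooth, and the ramification divisor $R$ is the sum of these graphs. This holds also for $p=2$, because $d(x+y)\wedge d(xy)=(x-y)\,dx\wedge dy$. We get
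\[
K_T^2=\frac{(K_{C\times C}-R)^2}{2h}=4h-5t .
\]
The Lefschetz number of an element of $G$ is $4h^2$ for the identity, $-2h$ for the $t$ involutions, and $0$ otherwise. Hence $e(T)=2h-t$ and $\chi(\cO_T)=(h-t)/2$, as in the complex case \cite{CF}. So $\chi=1$ means $t=h-2$. Lemma \ref{involutions} gives the first seven rows, with $K_T^2=10-h$.

Each of these groups $H$ has two generators, so the \'etale cover exists. Any extension $G$ of $\ZZ_2$ by $H$ embeds in $H^2\rtimes S_2$ and gives a mixed action, as in \cite[Proposition 3.16]{Ca}. The quotient is of general type, since it has maximal Albanese dimension and $K_T^2>0$.

\textbf{Case 2: $H$ does not act freely.} Write $H^1(C)=\bigoplus U_\rho\otimes\rho$. The group $H$ acts on the second factor through an automorphism $\varphi$. Define $\rho^*$ by $\rho^*\circ\varphi\cong\bar\rho$. Then
\[
(H^1(C)\otimes H^1(C))^H=\bigoplus_\rho U_\rho\otimes U_{\rho^*}.
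\]
The generator of $G/H$ exchanges the summands of $\rho$ and $\rho^*$. If $\rho=\rho^*$, it acts as plus or minus the exchange of the tensor factors. Each orbit $o=\{\rho,\rho^*\}$ with $\rho\ne1$ thus gives a summand $M_o\subset H^2(T)$. Its dimension is $\nu(\rho)\nu(\rho^*)$ if $\rho\neq\rho^*$, and $\binom{\nu(\rho)}2$ or $\binom{\nu(\rho)+1}2$ otherwise.

The curves contracted by $T\to J$ lie over the graph $\Gamma\subset B\times B$ of the hyperelliptic involution $\iota$. Let $\mathcal V_\rho$ be the constructible sheaf on $B$ attached to $\rho$. On $U_\rho\otimes U_{\rho^*}$, restriction to the preimage of $\Gamma$ takes values in $H^2(\Gamma,\mathcal V_\rho\otimes\iota^*\mathcal V_{\rho^*})$. This space has dimension at most one, by Schur's lemma. So a subspace of codimension at most one in $M_o$ is orthogonal to every curve contracted by $\tilde T\to J$, and therefore comes from $H^2(S)$. These subspaces and $H^2(J)$ are linearly independent. By \eqref{noether} and \eqref{severi},
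\[
\sum_o(\dim M_o-1)\leq e(S)\leq8 .
\]

By \eqref{weil}, we always have $\nu(\rho)\geq2$, and $\nu(\rho)\geq2\dim\rho+2$ if $\rho$ is ramified. An orbit containing a ramified representation contributes at least $5$ to the sum. So there is only one such orbit, and $\dim M_o\leq9$. It follows that exactly one $\rho$ is ramified, with $\dim\rho=1$ and $f_C(\rho)=2$. If $N$ is generated by the inertia groups, then $|H|-|H/N|=1$. Hence $H=\ZZ_2$ and $g(C)=4$. For $G=\ZZ_4$ we would have $M_o=\Sym^2U_\rho$, of dimension $10$. So $G=\ZZ_2\times\ZZ_2$.

Conversely, take a double cover $C\to B$ of type $(2^2)$. Let $\bar T\to J$ be the Stein factorization of $T\to J$. It is a normal flat double cover, given by a line bundle $L$. If $p\neq2$, it is branched along the two smooth curves $B+x$ and $B+y$, so its singularities are of type $A_m$. If $p=2$, it has local equation $z^2+az+b=0$, where $a$ is a section of $L$. The discriminant $a^2$ has divisor $2(B+x)$, so $a$ defines the smooth curve $B+x$. At a singular point the term $az$ prevents the tangent cone from being a double plane, so the singularities are again of type $A_m$. In both cases $L$ is a principal polarization and $\omega_{\bar T}$ is its pull-back. Thus $\chi(\cO_S)=\chi(L^{-1})=1$ and $K_S^2=2L^2=4$.
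\end{proof}

Propositions \ref{gh}, \ref{unmixed} and \ref{mixed} prove Theorem \ref{main2}.

\section{Moduli}

\begin{cor}
Let $d=3$ or $4$. Up to birational equivalence, the primitive isotrivially fibred complex $n$-folds with $\chi(\omega)=1$ and Albanese degree $d$ form $\lfloor n/2\rfloor$ irreducible families. Their dimensions are
\[
\binom{m+1}2+\binom{n-m+1}2,\qquad 1\leq m\leq n/2.
\]
\end{cor}
\begin{proof}
By Theorem \ref{main1}, these varieties are given by two triples $(P_i,\Theta_i,\epsilon_i)$, of dimensions $m$ and $n-m$. The group $\mathrm{Sp}_{2m}(\ZZ)$ is transitive on the nonzero vectors modulo the prime $d-1$. So the triples of dimension $m$ form an open subset of an irreducible moduli space of dimension $\binom{m+1}2$. The Galois closure of the Albanese map determines $(P,\Theta)$ and $\langle\epsilon\rangle$. By the uniqueness of the decomposition of a principally polarized abelian variety, the general member of a family determines $m$, and determines the two triples up to finitely many choices.
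\end{proof}

For $n=2$ these are the two-dimensional families with $K^2=5$ and $K^2=6$ of \cite{Pe}.

\end{document}
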